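# Cardinals determine the power set in L[E]: a proof by comparison and counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Väänänen and Welch proved that in an extender model with no inner model with a Woodin cardinal, the power set operation is Σ₁ in the class of cardinals. The known proofs rely on core model theory or on an extender maximality theorem. We replace both by a diagonal argument and a computation of cofinalities. From inner model theory we use only the basic facts about comparison and uniqueness of branches.

## 1. Introduction

Let Card be the class of infinite cardinals. A relation is Σ₁(Card) if it is defined, without parameters, by a Σ₁ formula in the language {∈, Card}.

**Theorem** (Väänänen–Welch [11]; Lemma 3.9 of the arXiv version). *Suppose that $V=L[E]$ is an extender model and that there is no inner model with a Woodin cardinal. Then the relation $x=\mathcal P(y)$ is Σ₁(Card).*

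As usual, an *extender model* is a proper class premouse that is countably iterable. This means that every countable premouse elementarily embeddable into one of its levels has a strategy for countable normal iteration trees. These strategies may lie in $L[E]$ or in a surrounding universe. We do not assume $V=K$.

### Earlier proofs

The natural definition of $x=\mathcal P(y)$ says that $x$ is the power set of $y$ in some iterable premouse $N$ whose cardinals are the true cardinals. The difficulty is to show that such an $N$ is a level of $L[E]$. I know of two earlier methods.

* Väänänen and Welch identify $L[E]$ with the core model $K$ of [4]. They treat the levels up to $\omega_2$ separately. They then induct on cardinals, using the theorem of Gitik, Schindler and Shelah [3, Lemma 3.5] that above $\aleph_2$ the model $K$ is obtained by stacking mice. For the absoluteness of iterability they cite [1].
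* Schlutzenberg [8] obtains the conclusion in a model with two Woodin cardinals. His method, specialised to the present setting, avoids $K$. It combines a tree certifying iterability, a universality argument and an induction on cardinals. The inductive step rests on his extender maximality theorem [7, Theorem 3.5], a fine-structural criterion for an extender in a mouse to lie on the sequence of an iterate.

### What is new

The contribution is a direct proof that $N$ is a level of $L[E]$ (Proposition 3). Take $N$ of height $\theta=\kappa^{++}$, and let $M$ be the level of $L[E]$ of that height. Comparison gives embeddings $i:M\to R$ and $j:N\to R$. Then:

1. $M$ has no proper cofinal elementary substructure, so $\operatorname{ran}i\subseteq\operatorname{ran}j$.
2. The embedding $j^{-1}\circ i:M\to N$ is continuous at successor cardinals and sends them to regular cardinals. So it fixes them, and is therefore the identity.

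These two steps replace the theorems quoted from [3] and [7]. They use no core model, covering lemma, condensation, phalanx or induction on cardinals.

The other two ingredients, Lemmas 1 and 4, are standard in substance, and versions of both also occur in [8]. I prove them here, so that no lemma of [11] or [8] is assumed. Lemma 1 is the usual universality argument, as in [4]. The diagonal argument in step 1 is the one by which Erdős, Hajnal and Rado [2] showed that $2^\lambda=\lambda^+$ prevents $\lambda^+$ from being Jónsson. Factoring one iteration map through another by means of common fixed points is familiar from core model theory [9].

## 2. Background

We use the premice of [6, 10]. The facts below hold equally for Jensen's indexing. The *height* of $N$ is $N\cap\mathrm{On}$, and $N|\beta$ is its level of height $\beta$. A type III premouse is identified with its squash when it is the domain of a map.

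Iteration trees are normal (0-maximal) and have wellfounded models. *Iterable* means iterable for such trees of every set length. ZFC⁻ includes Collection.

We use the following textbook facts.

**(F1) Acceptability.** If $\nu$ is an uncountable cardinal of a premouse $N$, then $N|\nu$ is passive and has universe $H_\nu^N$.

**(F2) Ultrapowers.** Let $P$ be a passive premouse satisfying ZFC⁻, and consider a branch without drops in a tree on $P$. Each step is an ultrapower formed from the functions on $[\mu]^n$, $n<\omega$, in the current model. The critical point $\mu$ is a regular limit cardinal of that model. The step is elementary by Łoś's theorem, is cofinal, and is continuous at limit ordinals whose cofinality in that model is not $\mu$.

Consequently the branch embedding $i$ is elementary and cofinal, and
$$i(\beta)=\sup i[\beta]\quad\text{whenever }\operatorname{cf}^P(\beta)\text{ is a successor cardinal of }P.$$

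**(F3) Comparison** [10, Theorem 3.11 and its proof]. Let $M,N$ be iterable premice. Iterating away least disagreements gives padded trees $\mathcal T,\mathcal U$, with models $M_\xi,N_\xi$ and maps $i_{\xi\eta},j_{\xi\eta}$. They have these properties.

* (a) The indices $\gamma_\xi$ of the least disagreements strictly increase. At a limit stage $\eta$, the two models agree below $\sup_{\xi<\eta}\gamma_\xi$, and this common part has no largest cardinal.
* (b) If $i_{\alpha\eta}$ and $j_{\alpha\eta}$ are defined and have the same critical point $\mu$, then they differ on some member of $\mathcal P(\mu)\cap M_\alpha\cap N_\alpha$. This expresses the fact that the two sides never use compatible extenders.
* (c) The process terminates. On one side the main branch does not drop and the last model is an initial segment of the other last model.

For a tree $\mathcal T$ of limit length, let $\delta(\mathcal T)$ be the supremum of the indices of its extenders, and let $\mathcal M(\mathcal T)$ be its common part model. Say that a limit ordinal $\gamma>\delta(\mathcal T)$ *bounds* $\mathcal T$ if $\delta(\mathcal T)$ is not Woodin in the level of $L[\mathcal M(\mathcal T)]$ of height $\gamma$. If there is no inner model with a Woodin cardinal, every tree of limit length has a bound.

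The last two facts are forms of the Martin–Steel branch uniqueness theorem [5].

**(F4)** [10, Theorem 6.10]. If $\gamma$ bounds $\mathcal T$, then at most one cofinal branch of $\mathcal T$ has $\gamma$ in the wellfounded part of its limit model.

A premouse $P$ is *1-small* if $P|\mu$ has no Woodin cardinal whenever $\mu$ is the critical point of an extender on its sequence. It is *properly small* if, in addition, it has a largest cardinal and no Woodin cardinal.

**(F5)** [6, §6], [9, §6]. A tree of limit length on a properly small passive premouse satisfying ZFC⁻ has at most one cofinal wellfounded branch.

## 3. A common iterate

A *candidate* is a passive premouse $N$ of height $\kappa^{++}$, for some infinite cardinal $\kappa$, whose cardinals are exactly the true cardinals below $\kappa^{++}$. Throughout, write
$$\lambda=\kappa^+,\qquad \theta=\kappa^{++}.$$
A candidate satisfies ZFC⁻ because $\theta$ is regular.

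**Lemma 1.** *Let $M,N$ be iterable candidates of height $\theta$. Their comparison ends, with no drop on either main branch, in a common model $R$ of height $\theta$.*

*Proof.* We first show the following for $\xi<\theta$, and likewise for $N_\xi$.

> (∗) If the branch to $M_\xi$ drops, then $|M_\xi|\le\lambda$. Otherwise $M_\xi$ has height $\theta$.

Every function $\kappa\to\lambda$ in $M$ is bounded, so it lies in $M|\lambda$ by (F1). Also, $M$ thinks every set has size at most $\lambda$. Hence $M$ satisfies: "for each limit cardinal $\mu$ and ordinal $\beta$, the functions $[\mu]^n\to\beta$, $n<\omega$, form a set." Its non-dropping iterates satisfy the same statement.

Now prove (∗) by induction. By the induction hypothesis, the extenders used so far have size at most $\lambda$. A drop leads to a model of size at most $\lambda$. This bound survives ultrapowers by such extenders, and direct limits of length less than $\theta$.

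In an ultrapower along a non-dropping branch, the ordinals below the image of a given $\beta<\theta$ are represented using at most $\lambda$ functions. So that image is below $\theta$, and the height remains $\theta$. In a direct limit of at most $\lambda$ such models, each ordinal again has at most $\lambda$ predecessors. This proves (∗).

Next suppose, for a contradiction, that the comparison reaches stage $\theta$. The branch $b$ of $\mathcal T$ leading to $\theta$ is club in $\theta$. For $\xi\in b\cup\{\theta\}$ beyond all drops on $b$, put
$$M_\xi^-=\begin{cases}M_\xi&\text{if $b$ drops,}\\ M_\xi|i_{0\xi}(\lambda)&\text{otherwise.}\end{cases}$$
By (∗), $|M_\xi^-|\le\lambda$ for $\xi<\theta$.

For a large regular $\chi$, take $Y\prec H_\chi$ with $\mathcal T,\mathcal U\in Y$, $\lambda\subseteq Y$ and $\alpha=Y\cap\theta\in\theta$. Let $\pi$ be the inverse of the transitive collapse of $Y$. Its critical point is $\alpha$, which is a limit point of $b$. Taking direct limits gives
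$$i_{\alpha\theta}[M_\alpha^-]=\bigcup_{\xi}i_{\xi\theta}[M_\xi^-]=Y\cap M_\theta^-,$$
where $\xi$ ranges over a tail of $b\cap\alpha$. So $i_{\alpha\theta}$ agrees with $\pi$ on $M_\alpha^-$.

By (F3a), the part of $M_\theta$ of height $\theta$ has no largest cardinal. By (∗), $M_\alpha$ either has smaller height, or has height $\theta$ and a largest cardinal. Hence $M_\theta\ne M_\alpha$, so $i_{\alpha\theta}$ has a critical point $\mu$.

Both $\mu$ and all its subsets in $M_\alpha$ belong to $M_\alpha^-$. In the non-dropping case this follows from (F1), since $\mu<i_{0\alpha}(\lambda)$ by (F2). Therefore $\mu=\alpha$, and $i_{\alpha\theta}$ agrees with $\pi$ on $\mathcal P(\alpha)\cap M_\alpha$. The same argument applies to $j_{\alpha\theta}$, contradicting (F3b).

So the comparison ends before stage $\theta$. By (F3c) and (∗), one last model has height $\theta$ and is an initial segment of the other. By (∗) again, the other side does not drop either, and the two models are equal. ∎

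## 4. The main step

In this section $V=L[E]$, and $M$ is the level of $L[E]$ of height $\theta$. By (F1), $M$ is a candidate with universe $H_\theta$.

**Lemma 2.** *If $X\prec M$ and $X\cap\theta$ is unbounded in $\theta$, then $X=M$.*

*Proof.* Choose $\beta\in X$ such that $A=X\cap\beta$ has size $\lambda$. Since $A\in H_\theta$, it lies in some level $M|\gamma$ with $\gamma\in X$. The family
$$F=\{B\in M|\gamma: B\subseteq\beta,\ |B|=\lambda\}$$
belongs to $X$, has $A$ as a member, and has size at most $\lambda$.

List the pairs $(B,\xi)\in F\times\lambda$ in order type $\lambda$. For each pair in turn, choose a previously unused point of $B$ and give it the value $\xi$. Give all remaining points of $\beta$ the value $0$. This defines a function $f:\beta\to\lambda$ mapping every member of $F$ onto $\lambda$.

Since $f\in H_\theta$, elementarity gives such an $f$ in $X$. As $A\subseteq X$, we get $\lambda=f[A]\subseteq X$.

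Every level of $M$ that belongs to $X$ is the range of a function on $\lambda$ that belongs to $X$, so it is included in $X$. These levels cover $M$. ∎

**Proposition 3.** *If $M$ is iterable, then it is the only iterable candidate of height $\theta$.*

*Proof.* Let $N$ be an iterable candidate of height $\theta$. Lemma 1 gives elementary iteration maps $i:M\to R$ and $j:N\to R$, where $R$ has height $\theta$.

*Step 1: $\operatorname{ran}i\subseteq\operatorname{ran}j$.* Put
$$X=\{a\in M: i(a)\in\operatorname{ran}j\}.$$
The canonical wellorders give uniformly definable Skolem functions for $M$, $N$ and $R$. Both $i$ and $j$ commute with these functions, so $X\prec M$.

There are unboundedly many $\beta<\theta$ of cofinality $\lambda$ that are closed under $i$ and $j$. Such a $\beta$ also has cofinality $\lambda$ in $M$ and in $N$, because $\lambda$ is their largest cardinal. By (F2), $i(\beta)=\beta=j(\beta)$, so $\beta\in X$. Lemma 2 now gives $X=M$.

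*Step 2: the elementary embedding $k=j^{-1}\circ i:M\to N$ is the identity.* Let $\nu\le\lambda$ be an infinite successor cardinal. By (F2), $i[\nu]$ is cofinal in $i(\nu)$. Since $i=j\circ k$, it follows that $k[\nu]$ is cofinal in $k(\nu)$. Thus $k(\nu)$ has cofinality $\nu$ in $V$.

But $k(\nu)$ is a successor cardinal of $N$, hence of $V$, so it is regular. Therefore $k(\nu)=\nu$. By elementarity, $k$ also fixes the cardinal predecessor of $\nu$.

So $k$ fixes every cardinal of $M$. A critical point of $k$ would be a cardinal of $M$, so $k$ fixes every ordinal. It therefore sends the $\xi$-th element of $M$ in the canonical wellorder to the $\xi$-th element of $N$, for every $\xi<\theta$. Hence $k$ is an isomorphism of transitive structures, and $M=N$. ∎

## 5. Certifying iterability

It remains to certify iterability by a Σ₁ condition. This is the only place where we use the absence of inner models with Woodin cardinals. The method is the standard one; compare [1, 8].

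Call an iteration tree *bad* if one of the following holds:

* it has limit length and no cofinal wellfounded branch;
* it has a last model, and some legal next step gives an illfounded ultrapower.

A premouse with no bad tree is iterable, since any choice of cofinal wellfounded branches is then a strategy.

A *refutation* of a candidate $N$ consists of a countable transitive model $H$ of ZFC⁻, elements $P,\mathcal T,\gamma\in H$, and an elementary map $\sigma:P\to N$, such that $H$ satisfies

> (†) $\mathcal T$ is a bad tree on the premouse $P$, and if its length is a limit then $\gamma$ bounds it.

**Lemma 4.** *Assume the hypotheses of the Theorem.*

1. *A candidate with no refutation is iterable.*
2. *The level $M$ of $L[E]$ of height $\theta=\kappa^{++}$ has no refutation.*
3. *For candidates $N$, the statement "$N$ has no refutation" is uniformly Σ₁ in $N$.*

*Proof.* (1) Suppose $N$ has a bad tree. If its length is a limit, choose a bound for it. Collapse a countable elementary submodel of a large $H_\chi$ containing these objects. The result is a refutation, with $\sigma$ the restriction of the inverse collapse.

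(2) First, $M$ is properly small. It has a largest cardinal, and a Woodin cardinal of $H_\theta$ would be Woodin in $V$. If 1-smallness failed, we could take a countable elementary submodel of an offending active level and iterate its top extender. All countable iterates would be wellfounded, and hence all iterates would be. The union of their parts below the critical points would be an inner model with a Woodin cardinal.

Now suppose $(H,P,\mathcal T,\gamma,\sigma)$ refutes $M$. Then $P$ is properly small and has a strategy for countable trees. By absoluteness, $\mathcal T$ really is a tree on $P$. By (F5), it follows that strategy. So no legal next ultrapower is illfounded. Hence $\mathcal T$ has limit length, is bounded by $\gamma$, and has a cofinal wellfounded branch $b$.

Consider the following two properties of a cofinal branch $c$:

* the ordinals of its limit model admit an order-preserving map into $\gamma$;
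* the ordinals of its limit model have an initial segment isomorphic to $\gamma+1$.

The branch $b$ has one of these properties. It is the only branch with that property, by (F5) in the first case and (F4) in the second. Both properties are $\Sigma^1_1$ in a real coding $(\mathcal T,\gamma)$.

Let $g$ be generic over $H$ for a collapse making $(\mathcal T,\gamma)$ hereditarily countable. By $\Sigma^1_1$ absoluteness and uniqueness, $b\in H[g]$. Taking mutually generic $g$ and $g'$ gives
$$b\in H[g]\cap H[g']=H.$$
So $H$ sees a cofinal wellfounded branch of $\mathcal T$, contradicting (†).

If the strategies lie in a surrounding universe, run this argument about the refutation there. The proof of 1-smallness is unaffected, since wellfoundedness is absolute.

(3) Add constants $c_0,c_1,\dots$ to the language of set theory. Let $\Gamma$ consist of ZFC⁻, the statement (†) about $c_0,c_1,c_2$ in the roles of $P,\mathcal T,\gamma$, and a fixed recursive list of Henkin axioms.

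A refutation exists exactly when there are a complete consistent theory $t\supseteq\Gamma$ and maps $r:\omega\to\theta$ and $s:\omega\to N$ such that:

* if "$c_m\in c_n$" is in $t$, then $r(m)<r(n)$;
* if "$c_0\models\varphi(c_{n_1},\dots,c_{n_l})$" is in $t$, then $N\models\varphi(s(n_1),\dots,s(n_l))$.

Indeed, given a refutation, interpret the constants in $H$, let $r$ record their ranks, and read off $s$ from $\sigma$. Conversely, $r$ shows that the term model of $t$ is wellfounded, and $s$ induces the required map $\sigma$.

Any violation of these requirements is visible in a finite part of $(t,r,s)$. So such triples are the infinite branches of a tree $S_N$ of finite approximations. This tree is uniformly Δ₁-definable from $N$, as the satisfaction relation of $N$ is. Thus $N$ has no refutation exactly when $S_N$ has an ordinal rank function, which is a Σ₁ statement. ∎

## 6. Proof of the Theorem

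We claim that $x=\mathcal P(y)$ if and only if
$$\exists N\,\big(N\text{ is a candidate with no refutation},\ \ y\in N,\ \ x=\{z\in N:z\subseteq y\}\big).$$

This condition is Σ₁(Card). Being a passive premouse is Δ₁. The requirements on its height and its cardinals need only bounded quantifiers and Card. Having no refutation is Σ₁ by Lemma 4(3).

By Lemma 4(2), each level of $L[E]$ of height $\kappa^{++}$ is a candidate with no refutation. By Lemma 4(1) and Proposition 3, there are no others. So the condition says exactly that, for some infinite cardinal $\kappa$,
$$y\in H_{\kappa^{++}}\quad\text{and}\quad x=\mathcal P(y)\cap H_{\kappa^{++}}.$$
Every $y$ belongs to some $H_{\kappa^{++}}$, and every such $H_{\kappa^{++}}$ contains all subsets of $y$. The condition is therefore equivalent to $x=\mathcal P(y)$. ∎
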